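\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{proposition}{Proposition}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title[No-Detour Flows in Irreversible Networks]{No-Detour Flows in Irreversible Networks: Construction, Sharp Comparison with Reactive Trajectories, and Extremal Examples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The no-detour process of transition path theory replaces the reactive trajectories on a reversible network by loop-free Markov paths. It is extended here to all irreducible Markov jump processes on $n$ states and compared with the reactive trajectories at the level of whole paths. The extended process carries the full reaction rate and has the correct entrance and exit laws. It visits no state or edge with higher probability than a reactive trajectory does, whereas loop removal from the reactive current can exaggerate such a probability by a factor of order $n$. For an arbitrary set of states and edges, its hitting probability is at most $2+3n^{1/3}$ times the true one, whatever the rates. The exponent $1/3$ is optimal among all acyclic parts of the reactive flux with the full rate. A second bound does not involve $n$ and, under detailed balance, grows like the square root of the range of the logit of the committor. This order is optimal too.
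\end{abstract}

\section{Introduction}
\label{sec:intro}

Markov jump processes (MJPs) on large networks are a common description of molecular conformations, chemical kinetics and gene regulation. A recurring question is how such a process passes from one set of states $A$ to another set $B$. Transition path theory (TPT)~\cite{EV,MSV} answers it through the reactive trajectories, which go from $A$ to $B$ without returning to $A$. On a rugged network these trajectories spend most of their steps in traps and dead ends, and they may be too long to sample. Cameron and Vanden-Eijnden~\cite{CV} therefore introduced the no-detour transition path process, a Markov process that has the same current as the reactive trajectories and along which the committor increases. The same random path appears in the Berman--Konsowa principle~\cite{BK,HJ}. In~\cite{CV} it was used to study the highest barrier crossed during the rearrangement of a Lennard-Jones cluster.

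Their result~\cite[Proposition 2]{CV} leaves two questions. First, it requires detailed balance, without which the reactive current can have cycles. Second, it matches only mean currents through single edges. It does not relate the probabilities of events that concern the whole path, such as crossing a high barrier somewhere along the way.

Several works bear on the first question. Middlebrooks~\cite{Mid} obtains an acyclic current by cancelling cycles in the reactive current. Banisch, Djurdjevac Conrad and Sch\"utte~\cite{BDS} split the reactive flow into pathways and unproductive cycles. Each of their pathways is loop-free, but together they need not form a Markov chain or increase a common coordinate. For continuous dynamics, Aggarwal et al.~\cite{AKBV} extract a reaction coordinate from a Helmholtz--Hodge decomposition of the current. Outside TPT, Homs-Dones, MacKay, Sansom and Zhou~\cite{HMSZ} describe all splittings of a weighted digraph into a circulation and an acyclic part, and single out one by a proportional rule called balanced flow forwarding. Acyclic parts thus exist in abundance. To our knowledge, none has been shown to control the probabilities with which the reactive trajectories meet sets, even in the reversible case.

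We answer both questions with one construction. For a set $K$ of states and edges, let $p(K)$ and $\hat p(K)$ be the probabilities that a reactive trajectory and our no-detour path meet $K$. The main result is that $\hat p(K)\le p(K)$ when $K$ is a single state or edge, and that for every $K$
\begin{equation}
\label{eq:main}
\hat p(K)\le\Big(2+\min\big\{3n^{1/3},\,4\sqrt{\Lambda_K}\big\}\Big)\,p(K).
\end{equation}
Here $n$ is at most the number of states, and $\Lambda_K$ is the range over $K$ of a reaction coordinate produced by the construction. Under detailed balance the process is that of~\cite{CV}, and the coordinate varies no faster than $\log(q/(1-q))$, where $q$ is the committor. Both growth rates in~\eqref{eq:main} are attained by the process of~\cite{CV}, and no other acyclic part of the reactive flux can improve the exponent $1/3$ in general. By contrast, a method that starts from the net reactive current can lose a factor of order $n$ at a single state.

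Three ingredients come from elsewhere. Removing circulation in proportion to the outgoing weights is the principle of balanced flow forwarding~\cite{HMSZ}, and we claim no novelty for it as a way of decomposing a digraph. The stopping rule that we use is classical~\cite{Rost,LW}. The exponent $1/3$ comes from combining a second moment with a two-particle functional, an idea from the solution of the overhang problem by Paterson, Peres, Thorup, Winkler and Zwick~\cite{PPTWZ}. Inequality~\eqref{eq:main} can also be read as a network analogue of Hall's lemma~\cite{Hall}, which bounds the harmonic measure of a planar set from below by the size of its radial projection. We prove everything that we need beyond the basic formulas of TPT.

Sec.~\ref{sec:tpt} fixes the notation. Sec.~\ref{sec:tools} constructs the process and proves~\eqref{eq:main}, and Sec.~\ref{sec:rev} specializes to reversible networks. Sec.~\ref{sec:ex} treats the two families of networks that give the lower bounds, and Sec.~\ref{sec:out} lists what remains open.

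\section{Transition Path Theory}
\label{sec:tpt}

\subsection{Basic Set-up}

Let $L$ be an irreducible generator on a finite set $S$, with invariant distribution $\pi$, and let $A,B\subset S$ be disjoint and nonempty. We do not assume the detailed balance condition $\pi_iL_{ij}=\pi_jL_{ji}$, nor any of the technical assumptions (A)--(C) of~\cite{CV}.

The committor $q_i$ is the probability of reaching $B$ before $A$ from $i$. The backward committor $q^-_i$ is the probability that the stationary process, found at $i$, was last in $A$ rather than in $B$. Under detailed balance $q^-=1-q$. The flux of the reactive trajectories, their current and the reaction rate are~\cite{MSV}
\[
f^R_{ij}=\pi_iq^-_iL_{ij}q_j\quad(i\ne j),\qquad F^R_{ij}=f^R_{ij}-f^R_{ji},\qquad \nu_R=\sum_{i\in A}\sum_{j\neq i}f^R_{ij}.
\]

\subsection{Reactive Trajectories and No-Detour Fluxes}

Put $f=f^R/\nu_R$ and $f_{ii}=0$, so that $f_{ij}$ is the mean number of jumps from $i$ to $j$ in one reactive trajectory. Define
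\[
E=\{(i,j):f_{ij}>0\},\qquad G_i=\sum_jf_{ij},\qquad V=\{i:G_i>0\},\qquad n=|V|.
\]
The edges of $E$ go from $V$ to $V\cup B$. None enters $A$ and none leaves $B$.

A reactive trajectory starts with a jump $(i,j)$ out of $A$, chosen with probability $f_{ij}$, and continues as the MJP conditioned to reach $B$ before $A$. Its sequence of states $X$ is therefore the Markov chain, absorbed in $B$, with initial law and transition matrix
\begin{equation}
\label{eq:P}
\mu_0(i)=G_i\one_{\{i\in A\}},\qquad P_{ij}=\frac{f_{ij}}{G_i}=\frac{L_{ij}q_j}{\sum_{k\ne i}L_{ik}q_k}\qquad(i\in V,\ j\ne i).
\end{equation}
The mean number of visits of $X$ to $i\in V$ is $G_i$.

A \emph{circulation} is a nonnegative function on edges whose inflow equals its outflow at every state. We call $g$ a \emph{no-detour flux} if $0\le g\le f$, if $f-g$ is a circulation, and if the edges with $g>0$ contain no directed cycle. A circulation on $E$ vanishes on the edges that touch $A\cup B$, so $g=f$ there. Hence $\nu_Rg$ carries the full reaction rate and has the same entrance and exit fluxes as $f^R$.

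A \emph{$g$-path} is a random path $\hat X$ from $A$ to $B$ that uses each edge $e$ with probability $g_e$. It has no loops. The main example is the Markov chain that starts from $\mu_0$ and jumps from $i$ to $j$ with probability $g_{ij}/\sum_kg_{ik}$. That it is a $g$-path follows by induction along a topological order. Our estimates hold for all $g$-paths, so they also cover any decomposition of $g$ into weighted pathways.

Holding times play no role below. To obtain an MJP as in~\cite{CV}, merge $A\cup B$ into one state, choose any positive probability vector $\hat\pi$, and set $\hat L_{ij}=\nu_Rg_{ij}/\hat\pi_i$. After the merging $g$ is a circulation, so $\hat\pi$ is invariant and the stationary flux is $\nu_Rg$.

\section{No-Detour Paths Without Detailed Balance}
\label{sec:tools}

\subsection{Sweeps and the No-Detour Process}

Let $\sigma\ge0$ be a measure carried by a set $D\subseteq V$. We say that $\sigma$ is \emph{balanced on $D$} if its \emph{internal flux} $\sigma(i)P_{ij}\one_{\{i,j\in D\}}$ is a circulation. Equivalently, $\sigma$ is invariant for the MJP on $D$ with rates $P_{ij}$, in which the jumps out of $D$ are suppressed. The balanced measures are thus the nonnegative combinations of the invariant distributions $\rho_C$ of the closed communicating classes $C$ of this MJP. We call these the closed classes of $D$. A closed class may be a single state.

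A \emph{sweep} of a measure $H\ge0$ on $V$ consists of sets $D_1\subseteq\dots\subseteq D_m\subseteq V$ and measures $\sigma_k$, balanced on $D_k$, with $\sum_k\sigma_k=H$. One is produced by the following peeling procedure. As long as $H\ne0$:
\begin{enumerate}
\item let $D$ be the support of $H$, and choose a closed class $C$ of $D$;
\item let $c=\min_{i\in C}H(i)/\rho_C(i)$, and record the pair $(D,c\rho_C)$;
\item replace $H$ by $H-c\rho_C$.
\end{enumerate}
Each round removes at least one state from the support. The recorded pairs, read backwards, form a sweep.

Given a sweep of $G$, let $r(i)=\min\{k:i\in D_k\}$ for $i\in V$, and let $r=m+1$ on $B$. Define
\begin{equation}
\label{eq:g}
g_{ij}=P_{ij}\sum_{k<r(j)}\sigma_k(i),\qquad
\lambda_k=\max_{i\in V}\frac{\sigma_k(i)}{G_i},\qquad
\theta_i=\sum_{k<r(i)}\lambda_k .
\end{equation}
Thus $g$ retains, from each stage $k$, the flux that leaves $D_k$.

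\begin{proposition}[No-Detour Process]
\label{th:exist}
A sweep of $G$ can be found by computing at most $n$ invariant distributions. All sweeps of $G$ give the same $g$. It is a no-detour flux, and $\theta_j>\theta_i$ whenever $g_{ij}>0$.
\end{proposition}

The coordinate $\theta$ may depend on the sweep, and what follows holds for every choice. In the rest of this section $g$ is the flux~\eqref{eq:g} and $\hat X$ is any $g$-path.

The next statement is the property of $g$ on which all our estimates rest: stage by stage, $\hat X$ is distributed like a stopped reactive trajectory. For $0\le t\le m$ define
\begin{equation}
\label{eq:mu}
w_0=0,\qquad \dot w_t=\sigma_k\ \ (k-1<t<k),\qquad \mu_t=\mu_0+w_tP-w_t .
\end{equation}
We regard $\mu_t$ as a measure on $V\cup B$, and note that $w_m=G$.

\begin{proposition}[Stopping Representation]
\label{th:stop}
The jumps of $\hat X$ can be given increasing times in $[0,m]$ so that its position $\hat X_t$ has law $\mu_t$ for every $t$, and so that $\hat X_{r(x)-1}=x$ for every state $x$ on the path. Moreover, there are randomized stopping times $0=\tau_0\le\dots\le\tau_m$ of the reactive trajectory such that $X_{\tau_k}$ has law $\mu_k$.
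\end{proposition}

\begin{proof}[Proof of Proposition~\ref{th:exist}]
Peeling gives a sweep in at most $n$ rounds. Since $\sum_k\sigma_k=G$, the difference $f-g$ is the sum of the internal fluxes of the sweep, which is a circulation. If $g_{ij}>0$, then $\sigma_k(i)>0$ for some $k$ with $r(i)\le k<r(j)$. Hence $\theta_j-\theta_i\ge\lambda_k>0$, and $g$ has no cycles.

For uniqueness we show that the total internal flux of a sweep of $H$ depends only on $H$. We use induction on the size of the support $Z$ of $H$, the case $H=0$ being trivial. If $\sigma$ is balanced on $D$ and vanishes outside $Z$, then balance shows that no internal flux enters $D\setminus Z$. So $\sigma$ is balanced on $D\cap Z$, with the same internal flux. We may therefore assume that $D_m=Z$.

Fix a closed class $C$ of $Z$, and let $c=\min_CH/\rho_C$. Given a sweep, let $k^*$ be the first index with $C\subseteq D_{k^*}$. For $k\ge k^*$ the set $C$ is a closed class of $D_k$. Hence $\sigma_k=c_k\rho_C+\sigma_k'$, where $\sigma'_k$ is balanced on $D_k$ and vanishes on $C$. We have $\sum_{k\ge k^*}c_k\rho_C\le H$. Equality holds at any state of $C\setminus D_{k^*-1}$ (with $D_0=\emptyset$), because such a state receives no mass before stage $k^*$. Thus $\sum_{k\ge k^*}c_k=c$.

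Replacing $\sigma_k$ by $\sigma'_k$ for $k\ge k^*$ gives a sweep of $H-c\rho_C$, which has smaller support. It lowers the total internal flux by $c\rho_C(i)P_{ij}\one_{\{i,j\in C\}}$. Neither this quantity nor $H-c\rho_C$ depends on the sweep, which completes the induction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{th:stop}]
For $k-1<t<k$ put
\begin{equation}
\label{eq:alpha}
\alpha_t(i,j)=\sigma_k(i)P_{ij}\one_{\{j\notin D_k\}},\qquad\text{so that}\qquad\int_0^m\alpha_t(i,j)\,dt=g_{ij}.
\end{equation}
Given the path, assign to each of its jumps $(i,j)$ an independent time with density $\alpha_t(i,j)/g_{ij}$. This time lies between $r(i)-1$ and $r(j)-1$. The times therefore increase along the path, and each state $x$ on it is occupied at time $r(x)-1$. The edge $(i,j)$ is crossed during $dt$ with probability $\alpha_t(i,j)\,dt$, so
\[
\frac d{dt}\PP(\hat X_t=x)=\sum_i\alpha_t(i,x)-\sum_j\alpha_t(x,j)=(\sigma_kP-\sigma_k)(x).
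\]
The last equality holds because the internal flux of $\sigma_k$ is a circulation. Thus $\hat X_t$ has law $\mu_t$, and in particular $\mu_t\ge0$.

Suppose that $X_{\tau_{k-1}}$ has law $\mu_{k-1}$. From time $\tau_{k-1}$ on, at each visit to a state $x$, continue with probability $\beta_x=\sigma_k(x)/(\sigma_k(x)+\mu_k(x))$ and stop otherwise, with $\beta_x=0$ if $\sigma_k(x)=0$. Call the stopping time $\tau_k$. The mean numbers $N(x)$ of visits, the last one included, solve $N=\mu_{k-1}+(\beta N)P$. The solution is unique because $X$ is absorbed almost surely, and $\sigma_k+\mu_k$ is a solution by~\eqref{eq:mu}. So $X_{\tau_k}$ has law $(1-\beta)N=\mu_k$.
\end{proof}

\subsection{Comparison with the Reactive Trajectories}

Let $K$ be a nonempty set of states of $V\cup B$ and edges of $E$. A path \emph{meets} $K$ if it visits a state of $K$ or uses an edge of $K$. Let $p(K)$ and $\hat p(K)$ be the probabilities that $X$ and $\hat X$ meet $K$. Let $\Lambda_K$ be the maximum minus the minimum of $\theta$ over the states of $K$ and the endpoints of its edges.

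\begin{proposition}[Hitting Probabilities]
\label{th:main}
For every irreducible MJP on a finite set:
\begin{enumerate}
\item[(a)] if $K$ is a single state or a single edge, then $\hat p(K)\le p(K)$;
\item[(b)] for every $K$, $\hat p(K)\le(2+3n^{1/3})\,p(K)$;
\item[(c)] for every $K$, $\hat p(K)\le(2+4\sqrt{\Lambda_K})\,p(K)$.
\end{enumerate}
\end{proposition}

Part (a) is stronger than $g\le f$, since $f$ counts repeated crossings and can be arbitrarily large in a trap. Summed over states, it shows that the mean number of states on a no-detour path is at most the mean number of \emph{distinct} states on a reactive trajectory.

For a use of (b), give each edge an energy, and let $K$ be the set of edges with energy above $h$. The highest barriers $\hat{\mathcal H}$ and $\mathcal H$ along the two paths then satisfy
\[
\PP(\hat{\mathcal H}>h)\le(2+3n^{1/3})\,\PP(\mathcal H>h)\qquad\text{for all }h.
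\]
For the network of $71887$ states studied in~\cite{CV}, the factor is below $127$ at every temperature. No reverse inequality is possible, because reactive trajectories enter dead ends that no-detour paths avoid.

The proof follows the probability $u$ of meeting $K$ along the no-detour path. To meet $K$, the path must raise $u$ to $1$. The squared increments of $u$ are controlled because $u$ is a supermartingale along $X$. We convert this into a bound on the increments themselves in two ways, which give (c) and (b).

\begin{proof}[Proof of Proposition~\ref{th:main}]
Write $p=p(K)$ and $\<\mu,v\>=\sum_x\mu(x)v_x$. Let $u_x$ be the probability that the chain~\eqref{eq:P}, started at $x$, meets $K$. Then $\<\mu_0,u\>=p$. For an edge $(x,y)\in E$ put
\[
u_{xy}=\begin{cases}1&\text{if }(x,y)\in K,\\ u_y&\text{otherwise,}\end{cases}
\qquad \Delta_{xy}=u_{xy}-u_x,\qquad\Delta^+_{xy}=\max\{\Delta_{xy},0\}.
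\]
Then $u_{xy}\ge u_y$. Also $\sum_yP_{xy}\Delta_{xy}\le0$ for $x\in V$, with equality if $x\notin K$. For a nondecreasing function $\phi$ on $[0,1]$, \eqref{eq:mu} gives
\begin{equation}
\label{eq:phi}
\frac d{dt}\<\mu_t,\phi(u)\>\le\sum_{x\in V}\dot w_t(x)\sum_yP_{xy}\big[\phi(u_{xy})-\phi(u_x)\big].
\end{equation}
If $\phi$ is also concave, each inner sum is nonpositive by Jensen's inequality. In particular
\begin{equation}
\label{eq:first}
\<\mu_t,u^2\>\le\<\mu_t,u\>\le p\qquad(0\le t\le m).
\end{equation}
For $\phi(a)=2a-a^2$ the bracket in~\eqref{eq:phi} equals $2(1-u_x)\Delta_{xy}-\Delta_{xy}^2$. Integration from $t$ to $m$ gives
\begin{equation}
\label{eq:second}
\sum_{(x,y)\in E}\big(G_x-w_t(x)\big)P_{xy}\Delta_{xy}^2\le\<\mu_t,2u-u^2\>\le2p-\<\mu_t,u^2\>.
\end{equation}
At $t=0$ this yields $\sum_ef_e\Delta_e^2\le2p$.

\smallskip
\emph{Step 1: single states and edges.} If $K=\{x\}$, then Proposition~\ref{th:stop} and~\eqref{eq:first} give $\hat p(K)=\mu_{r(x)-1}(x)\le p$.

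If $K$ is the edge $(i,j)$, take $t=r(j)-1$, so that $w_t(i)P_{ij}=g_{ij}$. On $V$, the function $u-Pu$ equals $P_{ij}(1-u_j)$ at $i$ and vanishes elsewhere. Hence $\<\mu_t,u\>=p-g_{ij}(1-u_j)$. A path that uses $(i,j)$ is at $j$ at time $t$, so $\<\mu_t,u\>\ge g_{ij}u_j$. Therefore $g_{ij}\le p$, which proves (a).

\smallskip
\emph{Step 2: reduction to the increments of $u$.} Let $t_0+1$ and $t_1+1$ be the least and greatest values of $r$ over the states of $K$ and the endpoints of its edges. Put $g'_e=\int_{t_0}^{t_1}\alpha_t(e)\,dt$, the probability that $e$ is crossed during $[t_0,t_1]$.

If $\hat X$ meets $K$, it does so during $[t_0,t_1]$. Follow it from time $t_0$ until it first meets $K$. Either $u(\hat X_{t_0})=1$, or the last edge followed has $u_{xy}=1$ and the earlier ones have $u_{xy}=u_y$. In both cases, telescoping $u^2$ gives
\[
1\le u(\hat X_{t_0})^2+\sum_{(x,y)}\big(2u_x\Delta^+_{xy}+\Delta_{xy}^2\big),
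\]
where the sum is over all edges crossed during $[t_0,t_1]$. We take expectations, and use $g'_{xy}\le(G_x-w_{t_0}(x))P_{xy}$ together with~\eqref{eq:second}. The result is
\begin{equation}
\label{eq:W}
\hat p(K)\le2p+2W,\qquad W=\sum_{(x,y)\in E}g'_{xy}\,u_x\Delta^+_{xy}.
\end{equation}

\smallskip
\emph{Step 3: proof of (c).} Let $R_t(e)=\int_t^{t_1}\alpha_{t'}(e)\,dt'$, so that
\[
(g'_e)^2=2\int_{t_0}^{t_1}R_t(e)\alpha_t(e)\,dt .
\]
For $k-1<t<k$ we have $\alpha_t(x,y)\le\lambda_kf_{xy}$, and $\alpha_t(x,y)=0$ unless $t>r(x)-1$. When $t>r(x)-1$, a path that leaves $x$ after time $t$ is already at $x$ at time $t$. Hence $\sum_yR_t(x,y)\le\mu_t(x)$ for such $t$. With~\eqref{eq:first} we get
\[
\sum_{(x,y)\in E}\frac{u_x^2\,(g'_{xy})^2}{f_{xy}}\le2\sum_{k=t_0+1}^{t_1}\lambda_k\int_{k-1}^k\<\mu_t,u^2\>\,dt\le2p\Lambda_K .
\]
By the Cauchy--Schwarz inequality and $\sum_ef_e\Delta_e^2\le2p$, we have $W\le2p\sqrt{\Lambda_K}$. Now~\eqref{eq:W} gives (c).

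\smallskip
\emph{Step 4: an estimate at one state.} For $x\in V$ define
\[
U_x=\sum_yg_{xy}\Delta^+_{xy},\qquad Q_x=\sum_yg_{xy}\Delta_{xy}^2,\qquad
I_x=\int_0^m\mu_t(x)\sum_y\alpha_t(x,y)\Delta^+_{xy}\,dt .
\]
We claim that
\begin{equation}
\label{eq:carlson}
U_x^3\le\tfrac94\,Q_xI_x .
\end{equation}
Before time $r(x)-1$ nothing leaves $x$. After that time nothing enters $x$, so $\mu_t(x)$ decreases at rate $\sum_y\alpha_t(x,y)$. Hence, for any $\ell>0$,
\[
\int_0^m\sum_y\alpha_t(x,y)\Big(1-\frac{\mu_t(x)}\ell\Big)_+^2dt\le\int_0^\ell\Big(1-\frac z\ell\Big)^2dz=\frac\ell3 .
\]
Insert $1\le\mu_t(x)/\ell+(1-\mu_t(x)/\ell)_+$ into $U_x=\int_0^m\sum_y\alpha_t(x,y)\Delta^+_{xy}\,dt$, and apply Cauchy--Schwarz to the second term. This gives
\[
U_x\le I_x/\ell+\sqrt{Q_x\ell/3}.
\]
The infimum of the right side over $\ell$ is $(9Q_xI_x/4)^{1/3}$, which proves~\eqref{eq:carlson}.

\smallskip
\emph{Step 5: a two-particle functional.} For $a,b\in[0,1]$ let
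\[
\kappa(a,b)=ab\Big(1-\tfrac13\max\{a,b\}^2\Big),\qquad
\Phi(t)=\sum_{x,x'}\mu_t(x)\mu_t(x')\,\kappa(u_x,u_{x'}).
\]
Then $\Phi\ge0$ and $\Phi(0)\le p^2$. As a function of $a$, $\kappa$ has slope $b-b^3/3$ for $a<b$ and slope $b(1-a^2)$ for $a>b$. It is therefore nondecreasing and concave, and
\begin{equation}
\label{eq:kink}
\kappa(a,b)-\kappa(b,b)\le\big(b-\tfrac13b^3\big)(a-b)-\tfrac23b^3(a-b)_+ .
\end{equation}
By the symmetry of $\kappa$, and by~\eqref{eq:phi} with $\phi=\kappa(\cdot,u_{x'})$,
\[
\dot\Phi(t)\le2\sum_{x\in V}\sum_{x'}\dot w_t(x)\mu_t(x')\sum_yP_{xy}\big[\kappa(u_{xy},u_{x'})-\kappa(u_x,u_{x'})\big].
\]
Every inner sum is nonpositive, so we may keep only the terms with $x'=x$. To these we apply~\eqref{eq:kink} with $b=u_x$. The linear part contributes at most zero, and $\dot w_t(x)P_{xy}\ge\alpha_t(x,y)$. Thus
\[
\dot\Phi(t)\le-\tfrac43\sum_{x\in V}u_x^3\,\mu_t(x)\sum_y\alpha_t(x,y)\Delta^+_{xy}.
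\]
Integration over $[0,m]$ gives $\sum_xu_x^3I_x\le\frac34p^2$.

Finally, $\sum_xQ_x\le\sum_ef_e\Delta_e^2\le2p$. By $g'\le g$, \eqref{eq:carlson} and H\"older's inequality,
\[
W\le\sum_{x\in V}u_xU_x\le\Big(\tfrac94\Big)^{1/3}n^{1/3}\Big(\sum_xQ_x\Big)^{1/3}\Big(\sum_xu_x^3I_x\Big)^{1/3}\le\tfrac32\,n^{1/3}p .
\]
Together with~\eqref{eq:W} this proves (b).
\end{proof}

Existence of a no-detour flux satisfying (a) extends to countable $S$ when $\sum_ef_e<\infty$, for example when $\sum_i\pi_i|L_{ii}|<\infty$. Indeed, the proofs above use only that $X$ is a Markov chain absorbed on leaving a finite set. They apply to $X$ stopped on leaving finite sets $V_N\uparrow V$, whose mean jump counts $f^N$ increase to $f$. The resulting fluxes $g^N\le f$ converge pointwise along a subsequence to some $g$. By dominated convergence, $f-g$ is a circulation and (a) holds. A cycle of $g$ would be a cycle of some $g^N$, so there is none. The paths are finite because $\sum_eg_e<\infty$. We do not claim uniqueness in this setting.

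\section{The Case of Reversible Networks}
\label{sec:rev}

Under detailed balance a sweep is given by the level sets of the committor. Note that $0<q<1$ on $V\setminus A$. Let $\Theta$ be the maximum minus the minimum of $\log(q/(1-q))$ over this set, or zero if the set is empty.

\begin{proposition}[Reduction Under Detailed Balance]
\label{th:rev}
If detailed balance holds, the flux of Proposition~\ref{th:exist} is
\begin{equation}
\label{eq:cv}
\nu_R\,g_{ij}=\pi_iL_{ij}(q_j-q_i)_+\qquad(i\ne j).
\end{equation}
There is a sweep for which $\Lambda_K\le\Theta+2$ for all $K$, and
\begin{equation}
\label{eq:logit}
|\theta_i-\theta_j|\le\Big|\log\frac{q_i}{1-q_i}-\log\frac{q_j}{1-q_j}\Big|\qquad(i,j\in V\setminus A).
\end{equation}
\end{proposition}

The right side of~\eqref{eq:cv} is the stationary flux of the process of~\cite[Proposition 2]{CV}. Proposition~\ref{th:main} therefore applies to that process. For instance, if all states and edge endpoints of $K$ satisfy $\delta\le q\le1-\delta$, then
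\[
\hat p(K)\le\Big(2+4\sqrt{2\log(1/\delta)}\Big)\,p(K),
\]
however large the network is.

\begin{proof}[Proof of Proposition~\ref{th:rev}]
Put $z_i=(1-q_i)/q_i$ on $(V\setminus A)\cup B$. Let $\zeta_2>\dots>\zeta_m$ be the distinct values of $z$ on $V\setminus A$, and let $\zeta_{m+1}=0$. Take $D_1=V\cap A$ and $\sigma_1=\mu_0$, whose internal flux is zero. For $2\le k\le m$ take
\[
D_k=D_1\cup\{i\in V\setminus A:z_i\ge\zeta_k\},\qquad
\sigma_k(i)=(\zeta_k-\zeta_{k+1})\frac{G_i}{z_i}\one_{\{i\in D_k\setminus A\}} .
\]
These measures sum to $G$. For distinct $i,j\in D_k\setminus A$,
\[
\sigma_k(i)P_{ij}=(\zeta_k-\zeta_{k+1})\,\pi_iL_{ij}q_iq_j/\nu_R ,
\]
which is symmetric in $i$ and $j$. So $\sigma_k$ is balanced, and we have a sweep.

For an edge $(i,j)\in E$ with $i\notin A$, \eqref{eq:g} gives
\[
\nu_Rg_{ij}=\pi_iL_{ij}q_iq_j(z_i-z_j)_+=\pi_iL_{ij}(q_j-q_i)_+ .
\]
On edges out of $A$ we have $g=f$, which agrees with~\eqref{eq:cv}. Off $E$ both sides of~\eqref{eq:cv} vanish.

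Lastly, $\lambda_1=\lambda_m=1$, and for $1<k<m$ we have $\lambda_k=1-\zeta_{k+1}/\zeta_k\le\log(\zeta_k/\zeta_{k+1})$. Summation gives~\eqref{eq:logit} and $\Lambda_K\le\Theta+2$.
\end{proof}

\section{Application to Two Families of Networks}
\label{sec:ex}

In both families $A=\{a\}$ and $B=\{b\}$, and $\pi$ is uniform.

\subsection{A Hairpin Where the Reactive Current Misleads}

Take states $a$, $b$ and $(y,\varepsilon)$, with $1\le y\le M$, $M\ge2$ and $\varepsilon=\pm1$. Put rate $1$ on each edge of the directed cycle
\[
a\to(1,+)\to\dots\to(M,+)\to(M,-)\to\dots\to(1,-)\to b\to a .
\]
For $y<M$, also put rate $1$ in both directions on the rung between $(y,+)$ and $(y,-)$.

At every state the total incoming and outgoing rates agree, so $\pi$ is uniform. Both committors equal $1$ off $\{a,b\}$. Hence $f=1$ on every edge except $b\to a$, and $F^R$ vanishes on the rungs. The reactive current is thus a single path from $a$ to $b$, which passes through the tip $(M,+)$. It has no cycle to remove. Any acyclic flux with the same current, and any flux of full rate below the positive part of the current, sends every path through the tip.

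Reactive trajectories rarely go there. The function $y+\varepsilon/2$, with value $-1/2$ at $b$, is a martingale from the first step until the tip or $b$ is reached. It starts at $3/2$, so the tip is visited with probability
\[
p=\frac2{M+1}=\frac4{n+1}.
\]
Methods based on the current therefore exaggerate this probability by the factor $(n+1)/4$. By Proposition~\ref{th:main}(a), our process does not exaggerate it at all. So without detailed balance, the requirement of~\cite{CV} that the whole current be preserved is incompatible with (a). This is why we work with $f^R$ and not with $F^R$.

\subsection{Crossing Tracks and the Optimality of the Bounds}

\begin{proposition}[Optimality]
\label{th:sharp}
For every integer $M\ge3$ there are two networks with $n\le5M^3$, and a set of states $K$ in each, such that
\[
\hat p(K)=\frac M{M+2},\qquad p(K)\le\frac{18}M .
\]
In the first network this holds for every no-detour flux and every path associated with it. The second network is reversible, has $\Lambda_K\le\Theta\le M^2$, and the statement holds for the process of~\cite{CV}.
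\end{proposition}

In both networks $\hat p(K)/p(K)\ge M/30\ge n^{1/3}/52$, and in the second the ratio is also at least $\sqrt\Theta/30$. Thus (b) and (c) are optimal up to constant factors. Even under detailed balance, almost all no-detour paths may meet a set that almost all reactive trajectories avoid.

\begin{proof}[Proof of Proposition~\ref{th:sharp}]
Let $T=M^2$. Besides $a$ and $b$, take the states $(l,y,\varepsilon)$ with column $1\le l\le T$, lane $-M\le y\le M$ and direction $\varepsilon=\pm1$. Then $n=2T(2M+1)+1\le5M^3$.

The \emph{successor} of $(l,y,\varepsilon)$ is $(l+1,y+\varepsilon,\varepsilon)$, if that is a state. Draw a \emph{track edge} from each state to its successor, or to $b$ if it has none. Draw one from $a$ to each state without a predecessor. These are the $4M+2$ states of column $1$ and the $2(T-1)$ states with $l\ge2$ and $y=-\varepsilon M$. The track edges form $N=2T+4M$ paths from $a$ to $b$, disjoint except at their ends, which we call tracks. A \emph{rung} joins $(l,y,+)$ and $(l,y,-)$.

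Let $K$ be lane $0$. Its $2T$ states lie on distinct tracks, so a uniformly chosen track meets $K$ with probability $2T/N=M/(M+2)$.

\smallskip
\emph{The first network.} Put rate $1$ on each track edge, rate $1$ in both directions on each rung, and rate $N$ on $b\to a$. As for the hairpin, $\pi$ is uniform, and $f=1/N$ on the track edges and in both directions on the rungs. No track edge lies on a cycle of $E$, so every no-detour flux equals $1/N$ on the track edges. On a rung it must then be equal in the two directions, and hence zero. So every $g$-path is a uniformly chosen track.

\smallskip
\emph{The second network.} Let $q=q_l=2^{l-T-1}$ on column $l$, with $q=0$ at $a$ and $q=1$ at $b$. For a track edge $(i,j)$ put $L_{ij}=L_{ji}=1/(q_j-q_i)$. On the rungs of column $l$ put rate $1/q_l$ in both directions, doubled when $l=1$. The generator is symmetric. At a state other than $a$ and $b$, the two track edges contribute $1$ and $-1$ to $Lq$, and the rung contributes $0$. So $q$ is the committor. By~\eqref{eq:cv}, the no-detour path is again a uniformly chosen track. Also $\Lambda_K\le\Theta=\log(2^T-1)\le M^2$, by~\eqref{eq:logit}.

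\smallskip
\emph{The reactive trajectories.} In both networks $X$ starts along a uniformly chosen track. By~\eqref{eq:P} it then jumps with probabilities proportional to the following weights, for those moves that exist:
\[
\begin{array}{l|cccc}
 &\text{successor}&\text{predecessor}&\text{rung}&b\\ \hline
\text{first network}&1&0&1&1\\
\text{second network}&2&1&1\ \ (2\text{ if }l=1)&1/(1-q_l)
\end{array}
\]
In the second network the weight of $b$ lies in $[1,2]$ and equals $2$ in column $T$.

By symmetry it suffices to consider the lanes $y\le0$. Let $h=y+M+(1+\varepsilon)/2\ge0$. A jump to the successor changes $h$ by $\varepsilon$, and a jump to the predecessor or across the rung changes it by $-\varepsilon$. Count a jump to $b$ from column $T$ as a final change by $\varepsilon$. The table shows that $h$ is then a martingale as long as $-M<y<0$. We have $h\le2$ on lane $-M+1$ and $h\ge M$ on lane $0$. So from lane $-M+1$, the probability of reaching $K$ before lane $-M$ or $b$ is at most $2/M$.

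From $(l,-M,-)$ the chain jumps to $b$ with probability at least $1/3$. From $(l,-M,+)$ it crosses the rung with probability at least $1/3$. So from lane $-M$ it is absorbed without leaving the lane with probability at least $1/9$. If $u^*$ is the largest probability of meeting $K$ from a state of this lane, then
\[
u^*\le\tfrac89\big(2/M+u^*\big),\qquad\text{that is,}\qquad u^*\le16/M .
\]
The first jump of $X$ lands in column $1$ with probability $(4M+2)/N\le2/M$, and otherwise in lane $\pm M$. Hence $p(K)\le18/M$.
\end{proof}

\section{Outlook and Conclusions}
\label{sec:out}

The no-detour process exists without detailed balance, and what it shows can be transferred to the reactive trajectories. A state or edge that it uses is used at least as often by them, and a set that it meets is met by them with a probability that is smaller by at most the factor in~\eqref{eq:main}. The growth of this factor is the price of an acyclic flux. The loop erasure of $X$ satisfies the comparison with constant $1$, being a part of $X$, but its flux can have cycles and it is in general not Markov.

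Several points remain open. The numerical constants in~\eqref{eq:main} are not claimed to be optimal. Peeling needs up to $n$ linear solves where the reversible case needs one, and a faster algorithm would matter for large irreversible networks. Finally, the examples of Proposition~\ref{th:sharp} rely on tracks that cross without exchanging current. It would be useful to know geometric conditions on a network, planarity being a natural candidate, under which the factor stays bounded as it does in Hall's lemma.

\begin{thebibliography}{99}

\bibitem{AKBV} R. Aggarwal, D. R. Koes, N. M. Boffi, E. Vanden-Eijnden, Reactive flux matching: mechanism discovery and adaptive sampling of rare events, arXiv:2606.06295 (2026).

\bibitem{BDS} R. Banisch, N. Djurdjevac Conrad, C. Sch\"utte, Reactive flows and unproductive cycles for random walks on complex networks, Eur. Phys. J. Spec. Top. 224, 2369--2387 (2015).

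\bibitem{BK} K. A. Berman, M. H. Konsowa, Random paths and cuts, electrical networks, and reversible Markov chains, SIAM J. Discrete Math. 3, 311--319 (1990).

\bibitem{CV} M. Cameron, E. Vanden-Eijnden, Flows in complex networks: theory, algorithms, and application to Lennard-Jones cluster rearrangement, J. Stat. Phys. 156, 427--454 (2014); arXiv:1402.1736.

\bibitem{EV} W. E, E. Vanden-Eijnden, Towards a theory of transition paths, J. Stat. Phys. 123, 503--523 (2006).

\bibitem{Hall} T. Hall, Sur la mesure harmonique de certains ensembles, Ark. Mat. Astr. Fys. 25A, no.~28 (1937).

\bibitem{HJ} F. den Hollander, S. Jansen, Berman--Konsowa principle for reversible Markov jump processes, arXiv:1309.1305 (2013).

\bibitem{HMSZ} M. Homs-Dones, R. S. MacKay, B. Sansom, Y. Zhou, Circular directional flow decomposition of networks, arXiv:2506.12546 (2025).

\bibitem{LW} L. Lov\'asz, P. Winkler, Efficient stopping rules for Markov chains, Proc. 27th ACM Symposium on Theory of Computing, 76--82 (1995).

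\bibitem{MSV} P. Metzner, C. Sch\"utte, E. Vanden-Eijnden, Transition path theory for Markov jump processes, Multiscale Model. Simul. 7, 1192--1219 (2009).

\bibitem{Mid} D. Middlebrooks, Quantifying flows in time-irreversible Markov chains, Ph.D. thesis, University of Maryland (2020).

\bibitem{PPTWZ} M. Paterson, Y. Peres, M. Thorup, P. Winkler, U. Zwick, Maximum overhang, Amer. Math. Monthly 116, 763--787 (2009); arXiv:0707.0093.

\bibitem{Rost} H. Rost, The stopping distributions of a Markov process, Invent. Math. 14, 1--16 (1971).

\end{thebibliography}

\end{document}
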